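# A short proof of Donaldson's b-stability inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donaldson proved that Chow stability of the point blow-ups of a polarised manifold gives a lower bound for the Chow invariants of the birational modifications of a test configuration. We give a short, elementary proof. Instead of an invariant section of the test configuration, we blow up a section through a *general* point of the distinguished component. The family is smooth there, and the effect of the blow-up is measured by one Jacobian determinant.

## 1. Introduction

### The theorem

Let $X$ be a connected complex projective manifold of dimension $n\ge1$, embedded in a projective space $\mathbf P$ by the complete linear system of a very ample line bundle $L$. Put $d=(L^n)$. Let $\mathcal X\subset\mathbf P\times\mathbf C$ be a flat family over the $t$-line, with fibre $X$ over $t=1$. Assume that $\mathcal X$ is invariant under a $\mathbf C^*$-action which is linear on $\mathbf P$ and standard on $\mathbf C$, and that its central fibre $W$ is reduced. Write $W=B\cup R$, where $B$ is one irreducible component and $R$ is the union of the others. Let $\mathcal L=\mathcal O_{\mathcal X}(1)$.

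The meromorphic sections of $\mathcal L^p$ with poles only along $R$ define a rational map on $\mathcal X$. The closure of its image is an equivariant degeneration $\mathcal X'_p$ of $(X,L^p)$. Let $W'_p$ be its central fibre and $A'_p$ the generator of the action on its linear coordinates. Let $N(A'_p)$ be the difference between the largest and smallest eigenvalues of $A'_p$.

Suppose that an $n$-dimensional scheme $V\subset\mathbf P^{h-1}$ is preserved by a $\mathbf C^*$-action with generator $\alpha$, and let $\alpha_k$ be the induced generator on $H^0(V,\mathcal O(k))$. The *Chow invariant* is
$$
\operatorname{Ch}(V)=\frac{\operatorname{Tr}\alpha}{h}-\frac{n!}{\deg V}\lim_{k\to\infty}\frac{\operatorname{Tr}\alpha_k}{k^{n+1}} .
$$
It does not change when a scalar is added to $\alpha$. An embedded variety is *Chow stable* if its flat limit under every non-scalar linear $\mathbf C^*$-action has positive Chow invariant.

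Let $\hat X_q$ be the blow-up of $X$ at $q$, with exceptional divisor $E$. The pair $(X,L)$ is *bi-asymptotically stable* if, for all integers $\gamma\ge\gamma_0$ and $r\ge r_0(\gamma)$ and all $q\in X$, the bundle $L^{r\gamma}(-rE)$ is very ample and embeds $\hat X_q$ as a Chow stable variety.

**Theorem.** *Suppose that $(X,L)$ is bi-asymptotically stable. For every sufficiently large integer $\gamma$ there is $K>0$ such that*
$$
\operatorname{Ch}(W'_p)\ \ge\ K\,p^{-1}N(A'_p)
$$
*for all sufficiently large multiples $p$ of $\gamma$. In particular, the inequality holds for infinitely many $p$.*

### Previous proofs

This is the main theorem of Donaldson [D1, Theorem 2], a step towards the b-stability of [D2]. He assumes in addition that

- (a) $H^0(X,L)$ generates the section ring;
- (b) $B$ spans $\mathbf P$;
- (c) the powers of the ideal sheaf of $B$ in $\mathcal X$ equal its symbolic powers.

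Following Stoppa [St], he blows up an invariant section through a repulsive fixed point, where the family may be singular. He uses (c) to show that neighbourhoods of this section in the various $\mathcal X'_p$ are eventually isomorphic. He then compares iterated modifications and applies Riemann–Roch on the exceptional divisor.

Székelyhidi [Sz, §§6–7] strengthened the result to all filtrations of positive norm, so that (c) is not needed. His statement assumes a constant scalar curvature Kähler metric and a finite automorphism group, and uses these through the Chow stability of blow-ups. His proof uses Okounkov bodies, the Boucksom–Chen transform [BC], and a theorem of Boucksom on base loci of graded subalgebras, proved in an appendix. Frey's extension to extremal manifolds [F] follows the same route. These are the two approaches I know of.

### What is new

The contribution is the proof. There is no need to blow up an invariant section, because Chow stability also controls non-equivariant degenerations. We therefore take a section through a general point of $B$. An exact computation with Taylor polynomials then gives an explicit inequality with no error terms (Proposition 3), and the theorem follows by expanding it.

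The proof needs no analysis of the singularities of $\mathcal X'_p$, no finite generation, no convex geometry and no asymptotic base loci. It uses none of (a)–(c), and no result from the papers cited. Its tools are Hilbert polynomials and linear algebra over a discrete valuation ring.

The strategy of blowing up a point is Stoppa's, and the final expansion follows the pattern of [D1]. The use of stability in Proposition 3 is an instance of the principle that a model with semistable central fibre minimises the Chow height [WX]. We prove the case we need by using one lattice to put weights on the reduction of another, as in [BX] and [H].

**Notation.** Let $O=\mathbf C\{t\}$ be the ring of convergent power series, and let $\ell$ denote the length of an $O$-module. A bar denotes reduction modulo $t$.

## 2. Chow invariants as lengths

We recall the standard description of the Chow invariant by monomials. Let $F$ be a very ample line bundle on an $n$-dimensional projective manifold $Y$. A basis $s_i$ of $H^0(Y,F)$ with integer weights $w_i\ge0$ defines an equivariant degeneration, namely the closure of
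$$
\{([t^{-w_i}s_i(y)]_i,\,t): y\in Y,\ t\ne0\}.
$$
Call its central fibre $Y_0$. As in [D1], the action on sections is by pull-back, so the coordinate $t^{-w_i}s_i$ has eigenvalue $-w_i$. Put $M=\bigoplus O\,t^{-w_i}s_i$, and let $M^k$ be the $O$-span of the $k$-fold products of elements of $M$. Then $\bigoplus_kM^k$ is the homogeneous coordinate ring of the degeneration over $O$. Hence $M^k/tM^k=H^0(Y_0,\mathcal O(k))$ for large $k$.

The weight $w(m)$ of a monomial $m$ in the $s_i$ is the sum of the weights of its factors. For large $k$, the monomials of degree $k$ span $H^0(Y,F^k)$. Choose a basis of such monomials whose total weight $\Phi_k$ is as large as possible. Every monomial $m'$ of degree $k$ is a combination of basis monomials of weight at least $w(m')$, since otherwise an exchange would increase the total. So the elements $t^{-w(m)}m$, with $m$ in the chosen basis, form an $O$-basis of $M^k$. Therefore $\operatorname{Tr}\alpha_k=-\Phi_k$, and
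$$
w:=\sum_iw_i=\ell\big(M/(H^0(F)\otimes O)\big),\qquad 
\Phi_k=\ell\big(M^k/(H^0(F^k)\otimes O)\big). \tag{1}
$$
With $\Phi=\lim k^{-n-1}\Phi_k$, the definition of the Chow invariant becomes
$$
\frac{(F^n)}{n!}\operatorname{Ch}(Y_0)=\Phi-\rho(F)\,w,\qquad\text{where}\quad \rho(F)=\frac{(F^n)}{n!\,h^0(F)} . \tag{2}
$$
If $Y$ is Chow stable, then $\Phi\ge\rho(F)\,w$ for every weighted basis.

## 3. A general point of $B$

The action identifies $(\mathcal X\setminus W,\mathcal L)$ with $(X\times\mathbf C^*,L)$. Let $f:\mathcal X\dashrightarrow X$ be the projection, and fix a general point $x\in B$. Since $W$ is reduced and the family is flat, the family is smooth at $x$. A rational map from a smooth variety to a projective variety is defined in codimension one, so $f$ is regular at $x$. Put $q=f(x)$.

Choose linear forms $e_0,\dots,e_n$ on $\mathbf P$, with $e_0(x)\neq 0$, such that $t$ and the functions $y_i=e_i/e_0$ $(1\le i\le n)$ are coordinates on $\mathcal X$ centred at $x$. The section we shall blow up is the germ
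$$
\Sigma=\{y_1=\dots=y_n=0\}.
$$
Choose $u_0,\dots,u_n\in H^0(X,L)$, with $u_0(q)\ne0$, such that the $u_i/u_0$ $(1\le i\le n)$ are coordinates on $X$ centred at $q$. Put $z_i=u_i/u_0-c_i(t)$, where $c_i\in tO$ is the restriction of $f^*(u_i/u_0)$ to $\Sigma$. Then $(z,t)$ are coordinates on $X\times\mathbf C$ centred at $(q,0)$. The map $(f,t)$ is given near $x$ by holomorphic functions $z=z(y,t)$ with $z(0,t)=0$.

A meromorphic germ at $x$ with no zeros or poles off $\{t=0\}$ is a power of $t$ times a unit. Since $(f,t)$ is an isomorphism off $W$, this gives
$$
\det(\partial z_i/\partial y_j)=t^a\cdot(\text{unit})\qquad\text{for some integer }a\ge0. \tag{3}
$$
Likewise $u_0/e_0$ is a power of $t$ times a unit. After twisting the action on $\mathcal L$ by a character, we may assume that $u_0/e_0$ is a unit at $x$. The twist adds a scalar to $A'_p$, which changes neither side of the inequality in the theorem.

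Put $S_p=H^0(X,L^p)\otimes O$. The meromorphic sections of $\mathcal L^p$ near $W$ with poles only on $W$ form the module $S_p[1/t]$. Away from $R$, the function $t$ generates the ideal of the irreducible divisor $B$. So such a section has poles only along $R$ exactly when it is regular at $x$. Thus $\mathcal X'_p$ is defined by the module
$$
M_p=\{s\in S_p[1/t]\ :\ s/u_0^p\in\mathbf C\{y,t\}\}.
$$
This module contains $S_p$ and all forms of degree $p$ in $e_0,\dots,e_n$. Also $M_pM_{p'}\subset M_{p+p'}$.

**Lemma 1.**

1. *For all $p\ge 1$ we have $t^{adp}M_p\subset S_p$.*
2. *If $M_m\ne S_m$ for some $m\ge1$, then there is $c>0$ with $\ell(M_p/S_p)\ge cp^{n+1}$ for all large $p$.*

*Proof.* (1) Let $t^{-j}s\in M_p$, with $s\in S_p$ and $\bar s\ne0$. The divisor of $\bar s$ has degree $dp$ in $\mathbf P$, so $\bar s$ vanishes at $q$ to some order $\nu\le dp$. Hence some $z$-derivative of $s/u_0^p$ of order $\nu$ is a unit. By (3) and Cramer's rule, each $t^a\partial/\partial z_i$ is a combination of $\partial/\partial y_1,\dots,\partial/\partial y_n$ with holomorphic coefficients. It therefore preserves $t^j\mathbf C\{y,t\}$. This module contains $s/u_0^p$, so it contains $t^{a\nu}$. Thus $j\le a\nu\le adp$.

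(2) Choose $u\in S_m$ with $\bar u\ne0$ and $u/t\in M_m$, and put $l=\lfloor p/(2m)\rfloor$. Multiplication by $\bar u^l$ is injective, so multiplication by $(u/t)^l$ embeds $S_{p-lm}/t^lS_{p-lm}$ in $M_p/S_p$. Hence $\ell(M_p/S_p)\ge l\,h^0(L^{p-lm})$. Since $p-lm\ge p/2$, the claim follows. ∎

The space $M_p/S_p$ is a finite-dimensional subspace of $\bigoplus_{j\ge1}t^{-j}H^0(X,L^p)$, stable under $\mathbf C^*$ and under multiplication by $t$. It therefore equals $\bigoplus_jt^{-j}V_j$ for a flag $V_1\supset V_2\supset\cdots$. A basis $s_i$ of $H^0(X,L^p)$ adapted to this flag gives $M_p=\bigoplus O\,t^{-w_i}s_i$. So $\mathcal X'_p$ is the degeneration of §2 with $M=M_p$, and $A'_p=\operatorname{diag}(-w_i)$.

From now on $w$, $\Phi_k$ and $\Phi$ refer to this degeneration. Lemma 1(1) says that $0\le w_i\le adp$. Consequently
$$
N(A'_p)\le adp,\qquad 0\le w\le adp\,h^0(L^p). \tag{4}
$$

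## 4. Blowing up

For a submodule $P\subset M_p$, let $P(r)$ be the submodule of sections vanishing to order at least $r$ along $\Sigma$:
$$
P(r)=\{s\in P: s/u_0^p\in(y)^r\},\qquad (y)=(y_1,\dots,y_n).
$$

**Lemma 2.** *Let $1\le r\le p$. Let $P$ be an $O$-module with $S_p\subset P\subset M_p$ which contains the forms of degree $p$ in $e_0,\dots,e_n$. Then*
$$
\ell\big(P(r)/S_p(r)\big)=\ell(P/S_p)-a\binom{r+n-1}{n+1}.
$$
*Moreover, reduction modulo $t$ identifies $S_p(r)/tS_p(r)$ with*
$$
H^0(X,L^p\otimes\mathfrak m_q^r)=H^0(\hat X_q,L^p(-rE)),
$$
*and this space has dimension $h^0(L^p)-\binom{r+n-1}{n}$.*

*Proof.* The ring $J=\mathbf C\{y,t\}/(y)^r$ is a free $O$-module with basis $y^I$, $|I|<r$. Consider the Taylor map
$$
\tau:P\to J,\qquad s\mapsto s/u_0^p,
$$
whose kernel is $P(r)$. Its image contains the elements $(e_0/u_0)^py^I$ with $|I|<r$. Since $e_0/u_0$ is a unit, $\tau$ is surjective.

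The image $\tau(S_p)$ is the $O$-span of the $z^I$ with $|I|<r$. Indeed, $u_0^pz^I\in S_p$ for these $I$. Conversely, if $s\in S_p$, then $s/u_0^p$ is a power series in $(z,t)$, and each $z_i$ lies in $(y)$.

The matrix expressing the $z^I$ in terms of the $y^I$ is block triangular with respect to degree. Its diagonal blocks are the symmetric powers $\operatorname{Sym}^jG$, $0\le j<r$, of the matrix $G=(\partial z/\partial y)(0,t)$. We have
$$
\det\operatorname{Sym}^jG=(\det G)^{\binom{j+n-1}{n}}.
$$
By (3), the $z^I$ are therefore independent over $O$, and
$$
\ell\big(J/\tau(S_p)\big)=a\sum_{j=0}^{r-1}\binom{j+n-1}{n}=a\binom{r+n-1}{n+1}.
$$
The first assertion now follows from the exact sequence
$$
0\to P(r)/S_p(r)\to P/S_p\to J/\tau(S_p)\to0 .
$$
For the second, the sequence $0\to S_p(r)\to S_p\to\bigoplus_{|I|<r}Oz^I\to0$ splits, so it remains exact modulo $t$. Modulo $t$, its surjection sends a section of $L^p$ to its Taylor polynomial of degree less than $r$ at $q$. ∎

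**Proposition 3.** *Let $1\le r\le p$. Suppose that $\hat L=L^p(-rE)$ is very ample and embeds $\hat X_q$ as a Chow stable variety. Then*
$$
\Phi-\frac{a\,r^{n+1}}{(n+1)!}\ \ge\ \rho(\hat L)\left(w-a\binom{r+n-1}{n+1}\right). \tag{5}
$$

*Proof.* By the elementary divisor theorem, there are a basis $\sigma_i$ of $S_p(r)$ and integers $\hat w_i\ge0$ such that the $t^{-\hat w_i}\sigma_i$ form a basis of $M_p(r)$. By Lemma 2, the $\bar\sigma_i$ form a basis of $H^0(\hat X_q,\hat L)$. Give them the weights $\hat w_i$, and let $\hat w$, $\hat\Phi_k$, $\hat\Phi$ be the associated numbers of §2. Chow stability gives $\hat\Phi\ge\rho(\hat L)\,\hat w$. Lemma 2 with $P=M_p$ gives
$$
\hat w=w-a\binom{r+n-1}{n+1}.
$$

It remains to bound $\hat\Phi$ from above. For large $k$, choose a basis of $H^0(\hat X_q,\hat L^k)$ consisting of monomials in the $\bar\sigma_i$, of total weight $\hat\Phi_k$. By Lemma 2 and Nakayama's lemma, the same monomials $m$ in the $\sigma_i$ form an $O$-basis of $S_{kp}(kr)$. Each $t^{-w(m)}m$ is a product of $k$ elements of $M_p(r)$, so it lies in $P(kr)$, where $P=(M_p)^k$.

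For large $k$, the module $P$ lies between $S_{kp}$ and $M_{kp}$ and contains the forms of degree $kp$ in the $e_i$. So Lemma 2 applies with $(kp,kr)$ in place of $(p,r)$. Together with (1), it gives
$$
\hat\Phi_k\ \le\ \ell\big(P(kr)/S_{kp}(kr)\big)=\Phi_k-a\binom{kr+n-1}{n+1}.
$$
Dividing by $k^{n+1}$ and letting $k\to\infty$, we obtain $\hat\Phi\le\Phi-ar^{n+1}/(n+1)!$. ∎

## 5. Proof of the theorem

If $M_p=S_p$ for all $p$, then $A'_p=0$ and both sides of the inequality vanish. Otherwise Lemma 1 shows that $a\ge1$ and that $w\ge cp^{n+1}$ for large $p$.

Put $\kappa=\binom n2$, and define $b$ by the first of the following expansions:
$$
\begin{aligned}
n!\,h^0(L^p)&=dp^n+bp^{n-1}+\mathrm O(p^{n-2}),\\
n!\tbinom{r+n-1}{n}&=r^n+\kappa r^{n-1}+\mathrm O(r^{n-2}),\\
(n+1)!\tbinom{r+n-1}{n+1}&=r^{n+1}+(\kappa-1)r^n+\mathrm O(r^{n-1}).
\end{aligned}
$$
Fix $\gamma\ge\max(\gamma_0,2)$, put $p=r\gamma$, and let $r\to\infty$. The error terms below may depend on $\gamma$, but $a,b,c,d$ do not. We have $(\hat L^n)=dp^n-r^n$, and $h^0(\hat L)$ is given by Lemma 2. Hence
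$$
\rho(L^p)=1-\frac{\xi}{r}+\mathrm O(r^{-2}),\qquad
\rho(\hat L)=1-\frac{\hat\xi}{r}+\mathrm O(r^{-2}),
$$
where
$$
\xi=\frac{b}{d\gamma},\qquad
\hat\xi=\frac{b\gamma^{n-1}-\kappa}{d\gamma^n-1},\qquad
\xi-\hat\xi=\frac{\kappa-\xi}{d\gamma^n-1}.
$$
For $r\ge r_0(\gamma)$, formulas (2) and (5) give
$$
\frac{dp^n}{n!}\operatorname{Ch}(W'_p)\ \ge\ \big(\rho(\hat L)-\rho(L^p)\big)w+a\left(\frac{r^{n+1}}{(n+1)!}-\rho(\hat L)\binom{r+n-1}{n+1}\right).
$$
Divide by $r^n$. Since $w=\mathrm O(r^{n+1})$ by (4), we obtain
$$
\frac{d\gamma^n}{n!}\operatorname{Ch}(W'_p)\ \ge\ 
\frac{\kappa-\xi}{d\gamma^n-1}\cdot\frac{w}{r^{n+1}}
\ +\ \frac{a\,(1-\kappa+\hat\xi)}{(n+1)!}\ +\ \mathrm O(r^{-1}). \tag{6}
$$
Both $\xi$ and $\hat\xi$ tend to $0$ as $\gamma\to\infty$. There are two cases.

- **$n\ge2$.** Here $\kappa\ge1$. Once $\xi\le\frac12$, the first term on the right of (6) is at least $c\gamma/(2d)$ for large $r$. The second term is bounded independently of $\gamma$.
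- **$n=1$.** Here $\hat X_q=X$. A rational normal curve has infinite stabiliser and is not Chow stable, so $X$ has genus $g\ge1$. Thus $\kappa=0$ and $b=1-g\le0$, and the first term is non-negative. The second tends to $a/2>0$ as $\gamma\to\infty$.

In both cases, for every sufficiently large $\gamma$ there is $\delta>0$ such that $\operatorname{Ch}(W'_{r\gamma})\ge\delta$ for all large $r$. By (4), $p^{-1}N(A'_p)\le ad$. The theorem follows with $K=\delta/(ad)$. ∎
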